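\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb C} \def\P{\mathbb P} \def\Q{\mathbb Q} \def\Z{\mathbb Z}
\def\cO{\mathcal O} \def\cF{\mathcal F} \def\cI{\mathcal I}
\def\cP{\mathcal P} \def\m{\mathfrak m}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{An embedding theorem for all $1$-convex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every $1$-convex manifold of dimension $n$ is a closed
submanifold of $\C^{n+1}\times P$, with $P$ a rational Moishezon manifold.
More precisely, it is a complete intersection in a resolution of an affine
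algebraic variety, which depends only on the germ along the exceptional set.

A single increasing sequence of rational Moishezon manifolds serves as target
for all $1$-convex manifolds and all Moishezon manifolds. For threefolds
containing a flopping curve we describe an ambient space explicitly.
\end{abstract}

\maketitle

\section*{Introduction}

A $1$-convex manifold arises from a Stein space by replacing finitely many
points with compact analytic sets. The embedding theorems of Remmert and Kodaira
suggest that it should lie in a product $\C^M\times\P^N$. This is so
precisely when some line bundle is ample on the exceptional set \cite{Sch},
and such a line bundle need not exist \cite{V1,V2,C2,BL}. Stevens \cite{St}
showed that the failure is widespread: any small resolution of a terminal
hypersurface singularity of dimension three is the exceptional germ of a
non-embeddable manifold. The known positive results give embeddability under
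additional hypotheses, see \cite{C1,AB,Va}.

In this paper we prove an embedding theorem which needs no hypothesis. Only the
compact factor has to be changed: \emph{every $1$-convex manifold of
dimension $n$ is a closed submanifold of $\C^{n+1}\times P$, where $P$ is a
rational Moishezon manifold.} In general $P$ can be neither K\"ahler nor an
algebraic variety. It can always be taken from one fixed sequence
$P_1\subset P_2\subset\cdots$, whose members also contain every Moishezon
manifold. This sequence takes over the role of the projective spaces. Toric
varieties cannot do so, even for smooth complete varieties \cite{Wl}.

The embedding comes from a more precise result. To each exceptional germ we
attach an affine algebraic variety $B$ with a resolution $W\to B$, such that
\emph{every} $1$-convex manifold with this germ is a regular level set of a
holomorphic map $W\to\C^m$.

The difficulty is global. By the work of Artin \cite{A2,A3} a neighbourhood of
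the exceptional set is an open subset of a Moishezon manifold, and by Lempert's
approximation theorem \cite{Le} this extends to every relatively compact open
subset. But the Moishezon manifold changes as the subset grows, and the
$1$-convex manifold may have infinite topology. A map to an algebraic model,
given near the exceptional set, cannot in general be continued, not even
approximately. One has to enlarge the model, keeping it smooth and separated.

The examples of \cite{St} indicate how to do this. They are small resolutions
of hypersurfaces $f+g=0$, with $f$ fixed and $g$ a form of high degree. We
consider instead the total space of this family. It is equisingular along its
singular locus and its equation is linear in $g$, so a map from a Stein space
into it can be found with Cartan's Theorem~B. A general isolated singularity has
too many equations for this. It is however a complete intersection outside a
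suitable hypersurface. We enlarge the model along that hypersurface by an affine
modification of the ambient affine space, which we call a tube. This allows us
to continue the map, and after $n+1$ such steps it is defined everywhere.
Several ingredients are classical: Tougeron's form of Newton's method \cite{To},
Elkik's device of trivialising a conormal bundle by passing to the total space
of a vector bundle \cite{El}, and the induction over Stein neighbourhoods of
subvarieties which is familiar from Oka theory \cite{Fo}.

Section~1 collects the known results we use, states the main theorems
and derives the embeddings from them. In Section~2 we construct
tubes, and in Section~3 we prove the main theorem. The last
section treats the singularities of \cite{St}.

\section{Embedding 1-convex manifolds}

\begin{defn}
A connected non-compact complex manifold $X$ is \textit{$1$-convex} if it
admits a proper holomorphic map $\pi\colon X\to Y$ onto a Stein space, with
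$\pi_*\cO_X=\cO_Y$, which is biholomorphic over the complement of a finite set
$T$. We take $T$ minimal. The germ of $X$ along the \textit{exceptional set}
$S=\pi^{-1}(T)$ is the \textit{exceptional germ} of $X$.
\end{defn}

The space $Y$ is normal and irreducible, and smooth outside $T$. We write
$n=\dim X$.

All algebraic spaces are separated and of finite type over $\C$, unless another
ground field is mentioned. We use the same letter for the associated complex
space. Varieties are reduced schemes, not necessarily irreducible. The Moishezon
manifolds are the connected smooth proper algebraic spaces
\cite[Theorem 7.3]{A3}; such a manifold is \textit{rational} if it is
bimeromorphic to a projective space. Every connected smooth algebraic space is
Zariski open in a Moishezon manifold, by Nagata compactification
\cite[Theorem 1.2.1]{CLO} and functorial resolution of singularities
\cite[Chapter 3]{K2}.

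The following well-known observation limits the possible targets of an
embedding. It applies for instance to the manifold of \cite[Theorem 3.2]{St}.

\begin{prop}
Suppose that $X$ contains an irreducible compact curve $C$ with $[C]=0$ in
$H_2(X,\Q)$. Then every holomorphic map from $X$ to a K\"ahler manifold or to a
smooth algebraic variety is constant on $C$.
\end{prop}

\begin{proof}
Otherwise the pull-back of a K\"ahler class has positive degree on $C$. In the
case of a variety we take an affine open set which meets the image of $C$. Its
complement supports a divisor, which meets the image without containing it. The
pull-back of the associated line bundle has positive degree on $C$.
\end{proof}

Besides Cartan's Theorem B we need three facts about a reduced Stein space $Y$
of dimension $n$. Every closed analytic subset has a fundamental system of Stein
neighbourhoods \cite{Siu}. If the local embedding dimensions are at most
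$e$, with $e>n$, then $Y$ has a closed embedding in $\C^{n+e}$ \cite{Na}. And
there is always a proper holomorphic map $Y\to\C^{n+1}$, see \cite{Bi} and
\cite[VII.C]{GR}. The starting point of our construction is the algebraicity of
the exceptional germ.

\begin{prop}[Artin]\label{artin}
For $o\in T$ the germ $(Y,o)$ is isomorphic to the germ of an irreducible affine
variety $B_0$ at a point $b_0$, with $B_0\setminus\{b_0\}$ smooth. For any such
$B_0$ there is a proper morphism $W_0\to B_0$ from a smooth algebraic space,
which is an isomorphism outside $b_0$, and whose germ over $b_0$ is the germ of
$\pi$ over $o$.
\end{prop}

\begin{proof}
The first assertion is \cite[Theorem 3.8]{A2} together with
\cite[Corollary 1.6]{A1}. Compactify $B_0$ to a projective variety without
further singularities, and replace a neighbourhood of $b_0$ by the corresponding
open subset of $X$. The result is a Moishezon manifold. Both it and its map to
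the projective variety are algebraic by \cite[Theorem 7.3]{A3}.
\end{proof}

Our main result is the following. It is proved in Section~\ref{secslices}.

\begin{theorem}\label{main}
For every exceptional germ of dimension $n$ there exist a rational affine
variety $B$ and a proper birational morphism $\rho\colon W\to B$ from a smooth
algebraic space, with the following property. For every $1$-convex manifold $X$
with this exceptional germ there are holomorphic functions $F_1,\dots,F_m$ on
$B$, where $m=\dim W-n$, such that $\pi\colon X\to Y$ is isomorphic to the map
of complex subspaces
\[
\rho\colon\{F_1\circ\rho=\dots=F_m\circ\rho=0\}\longrightarrow
\{F_1=\dots=F_m=0\}\;.
\]
\end{theorem}

\begin{cor}\label{embed}
Every $1$-convex manifold $X$ of dimension $n$ is isomorphic to a closed
submanifold of $\C^{n+1}\times P$, where $P$ is a rational Moishezon manifold
which depends only on the exceptional germ of $X$.
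\end{cor}

\begin{proof}
Let $P$ be a smooth compactification of $W$. The product of a proper map
$X\to Y\to\C^{n+1}$ and the inclusion $X\subset W\subset P$ is a proper
injective immersion.
\end{proof}

The factor $\C^{n+1}$ cannot be replaced by $\C^n$, as the ball in $\C^n$ has no
proper holomorphic map to $\C^n$. Our construction also has a purely algebraic
consequence, proved in Section~\ref{sectubes}.

\begin{theorem}\label{rational}
Every connected smooth algebraic space is isomorphic to a locally closed
subspace of a rational Moishezon manifold.
\end{theorem}

\begin{cor}
There is a sequence $P_1\subset P_2\subset\cdots$ of rational Moishezon
manifolds, such that every Moishezon manifold embeds in some $P_k$, and every
$1$-convex manifold of dimension $n$ embeds as a closed submanifold in some
$\C^{n+1}\times P_k$.
\end{cor}

\begin{proof}
A Moishezon manifold is defined over a finitely generated
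$\overline\Q$-subalgebra of $\C$, which we may localise to make it smooth. It is
therefore a fibre over a complex point of a smooth proper family, whose total
space $\cP$ is a connected smooth algebraic space over $\overline\Q$. Up to
isomorphism there are only countably many such spaces $\cP_1,\cP_2,\dots$. By
Theorem~\ref{rational} the complexification of $\cP_i$ lies in a rational
Moishezon manifold $R_i$. Put $P_k=R_1\times\dots\times R_k$, and use base
points to define the inclusions. The last assertion now follows from
Corollary~\ref{embed}.
\end{proof}

\section{Tubes around affine varieties}\label{sectubes}

For a regular function $t$ on $B$ we write $B_t$ for the open set $\{t\neq0\}$.
In this section we replace $B$ by a variety $B'$, which looks like
$B\times\C^c$ along $\{t=0\}$ and like affine space elsewhere.

\begin{prop}\label{tube}
Let $B$ be an affine variety of pure dimension and $t\in\cO(B)$ a non-zero
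divisor, such that $B_t$ is smooth with stably free cotangent bundle. Then there
exist a closed embedding $B\subset\C^N$ with $t$ as first coordinate, an
irreducible affine variety $B'$ with a morphism $\beta\colon B'\to\C^N$, a
Zariski open neighbourhood $U$ of $\{t=0\}$ in $B\times\C^c$, where
$c=N-\dim B$, and an \'etale morphism $\Psi\colon U\to B'$ such that
\begin{enumerate}
\item $\beta$ is an isomorphism over $\{t\neq0\}$;
\item $\beta\Psi(b,0)=b$ whenever $(b,0)\in U$;
\item $\Psi^*t$ is $t$ times a unit, and $\Psi$ maps the subscheme $\{t=0\}$ of
$U$ isomorphically onto the subscheme $\{t=0\}$ of $B'$.
\end{enumerate}
Here $t$ also denotes the first coordinate of $\C^N$ and its pull-back to $B'$.
\end{prop}

\begin{proof}
We first make $B_t$ a complete intersection. Choose an embedding with $t$ as
first coordinate and let $I$ be the ideal of $B$. The conormal module
$I_t/I_t^2$ is stably free, and it becomes free if we add enough coordinates
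which vanish on $B$. Let $g_1,\dots,g_{c-1}\in I$ give a basis. By Nakayama's
lemma there is a $u\in1+I_t$ with $uI_t\subset(g_1,\dots,g_{c-1})$. Add one more
coordinate $s$, equal to $1$ on $B$, and put $g_c=t^a(su-1)$, with $a$ so large
that this is a polynomial. Where $t\neq0$, the equation $g_c=0$ has the effect
of inverting $u$, so $g=(g_1,\dots,g_c)$ generates the ideal of $B$ there.

We keep this embedding, with coordinates $x=(x_1,\dots,x_N)$ and $x_1=t$, and
write $A=\cO(B)=\C[x]/I$. The Jacobian matrix $Dg$ has rank $c$ on the smooth
affine variety $B_t$, so it has a right inverse over $A_t$. Hence there are an
integer $e\geq1$ and an $N\times c$ matrix $\sigma$ over $A$ with
\begin{equation}\label{sigma}
Dg\cdot\sigma=t^e\,1_c\ \text{ over $A$}\;,\qquad t^eI\subset(g_1,\dots,g_c)\;.
\end{equation}
Let $A'$ be the subalgebra of $\C[x]_t$ generated by the $x_i$ and the elements
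\[
z_j=g_j/t^{2e+1}\;,\qquad j=1,\dots,c\;,
\]
and put $B'=\Spec A'$. Then $A'_t=\C[x]_t$, which is (1). From \eqref{sigma} we
get $I\subset tA'$.

Let $w=(w_1,\dots,w_c)$ be coordinates on $\C^c$ and consider the map
\[
B\times\C^c\to\C^N\;,\qquad (b,w)\mapsto b+t(b)^{e+1}\sigma(b)w\;.
\]
It pulls $t$ back to $tv$, with $v\equiv1$ modulo $t$. By Taylor's formula and
\eqref{sigma} it pulls $g_j$ back to $t^{2e+1}(w_j+tr_j)$, with $r_j\in A[w]$.
It therefore induces a homomorphism
\[
\Psi^*\colon A'\to A[w]_v\;,\qquad z_j\mapsto(w_j+tr_j)/v^{2e+1}\;,
\]
for which (2) holds. Modulo $t$ we obtain homomorphisms
\[
(A/tA)[z]\longrightarrow A'/tA'\longrightarrow(A/tA)[w]\;.
\]
The first exists because $I\subset tA'$, and it is surjective. The composition
is the identity on $A/tA$ and sends $z_j$ to $w_j$. So both maps are bijective,
which proves (3). As $t$ is a non-zero divisor in $A'$ and in $A[w]_v$, the map
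$\Psi^*$ is then bijective modulo every power of $t$. Thus $\Psi$ induces
isomorphisms of completed local rings at the points of $\{t=0\}$, and we take
for $U$ its \'etale locus.
\end{proof}

A modification can be transported along such a map $\Psi$.

\begin{lemma}\label{descent}
Let $\Psi\colon U\to B'$ be an \'etale morphism of varieties, which is an
isomorphism over a closed subvariety $Z\subset B'$. Let $V\to U$ be a morphism
of algebraic spaces, which is an isomorphism outside $\Psi^{-1}(Z)$. Then there
is a morphism of algebraic spaces $W'\to B'$, an isomorphism outside $Z$, with
$W'\times_{B'}U\cong V$ over $U$. It is proper if $V\to U$ is proper.
\end{lemma}

\begin{proof}
We use the \'etale covering of $B'$ by $U$ and $B'\setminus Z$. The diagonal is
open and closed in $U\times_{B'}U$, and its complement lies over
$B'\setminus Z$. So $V\to U$ and the identity of $B'\setminus Z$ carry a descent
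datum: on the diagonal we take the identity, and elsewhere both pull-backs are
isomorphic to the base. \'Etale descent is effective for algebraic spaces.
Being separated, of finite type or proper is \'etale local on the target.
\end{proof}

\begin{defn}
A \textit{model} is a morphism $\rho\colon W\to B$ from a smooth algebraic space
to an affine variety of pure dimension, together with a Zariski closed subset
$\Sigma\subset B$, such that $\rho$ is an isomorphism over $B\setminus\Sigma$,
and $B\setminus\Sigma$ is dense in both $B$ and $W$. The model is
\textit{proper} if $\rho$ is proper. A function $t\in\cO(B)$ is
\textit{admissible} if it is a non-zero divisor, vanishes on $\Sigma$, and $B_t$
has stably free cotangent bundle.
\end{defn}

Given a model with an admissible function $t$, we apply Proposition~\ref{tube}
and let $V\subset W\times\C^c$ be the preimage of $U$. By Lemma~\ref{descent},
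with $Z=\Sigma'=\Psi(\Sigma\times\C^c)$, we get a cartesian square
\begin{equation}\label{square}
\begin{array}{ccc}
V&\xrightarrow{\ \widetilde\Psi\ }&W'\\
\big\downarrow&&\big\downarrow\rlap{$\scriptstyle\rho'$}\\
U&\xrightarrow{\ \Psi\ }&B'
\end{array}
\end{equation}
The map $\widetilde\Psi$ is \'etale, and an isomorphism over $\{t=0\}$. The
space $W'$ is covered by the image of $V$ and by the dense open set
\[
W'_t=B'_t=\C^N\setminus\{t=0\}\;.
\]
So $W'$ is smooth, connected and rational, and $(\rho',\Sigma')$ is a model. We
call it the \textit{tube} of the given model along $t$. The tube of a proper
model is proper.

\begin{proof}[Proof of Theorem~\ref{rational}]
Let $M$ be a connected smooth algebraic space. Choose a dense affine open
subscheme $M^\circ$ with free cotangent bundle. As $M$ is smooth and separated,
the complement of $M^\circ$ is the support of an effective Cartier divisor $D$.
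Let
\[
W=\Spec_M\textstyle\bigoplus_{k\geq0}\cO_M(kD)\;.
\]
This is a line bundle over $M$. The canonical section of $\cO_M(D)$ is a
function $t$ on $W$, which vanishes on the zero section, and
$W_t=M^\circ\times\C^*$ is affine with free cotangent bundle. Since
$\cO(W_t)=\cO(W)_t$, there is a finitely generated subalgebra $A\subset\cO(W)$,
containing $t$, with $A_t=\cO(W_t)$. Then $W\to\Spec A$ is a model with
$\Sigma=\{t=0\}$, and $t$ is admissible. The zero section $M\times\{0\}$ is a
closed subspace of $\{t=0\}\subset V$, so $\widetilde\Psi$ embeds it in the tube
$W'$. Finally we compactify $W'$.
\end{proof}

\section{Extending slices}\label{secslices}

We fix an exceptional germ of dimension $n$. It determines the singularities of
$Y$, so there is an integer $M$ such that $Y$ has a closed embedding in $\C^M$
for every $1$-convex manifold $\pi\colon X\to Y$ with this germ. All algebraic
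objects constructed below are independent of the choice of $X$. We regard
functions on open subsets of $Y$ also as functions on their preimages in $X$.

\begin{lemma}\label{generic}
Let $Y'\subset Y$ be a Stein open set, $T'\subset Y'$ a finite set and $\cF$ a
coherent sheaf on $Y'$, locally free of rank $r$ outside $T'$. Then there are
homomorphisms $\omega_j\colon\cO^r\to\cF$ and non-zero functions
$h_j\in\cO(Y')$, $j=1,\dots,n+1$, such that $h_j$ annihilates the cokernel of
$\omega_j$, and the common zero set of the $h_j$ is $T'$.
\end{lemma}

\begin{proof}
Suppose that $h_1,\dots,h_{j-1}$ are chosen. Take a non-empty closed discrete
subset $D$ of $Y'$, disjoint from $T'$, which meets each irreducible component
of their common zero set not contained in $T'$. By Theorem~B there is an
$\omega_j$ which is an isomorphism at the points of $D$. The product of the
annihilator of its cokernel with the ideal of $T'$ is a coherent ideal without
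zeros on $D$. It has a section $h_j$ with value $1$ on $D$. At each step the
dimension of the common zero set outside $T'$ drops.
\end{proof}

Let $(\rho\colon W\to B,\Sigma)$ be a model and $Y'\subset Y$ an open set
containing $T$. As $B$ is affine and $\pi_*\cO_X=\cO_Y$, a holomorphic map
$\varphi\colon\pi^{-1}(Y')\to W$ induces a map $\psi\colon Y'\to B$ with
$\rho\varphi=\psi\pi$.

\begin{defn}
The map $\varphi$ is a \textit{slice over $Y'$} if
\begin{enumerate}
\item[(S1)] $\psi^{-1}(\Sigma)\subset T$;
\item[(S2)] for each $o\in T$ there are a neighbourhood $Y_o$ of $o$ and a ball
$\Delta$, such that over a neighbourhood of $\psi(o)$ the map $\rho$ is
analytically isomorphic to
\[
\pi\times\mathrm{id}\colon\pi^{-1}(Y_o)\times\Delta\to Y_o\times\Delta\;,
\]
with $\varphi$ corresponding to $p\mapsto(p,0)$.
\end{enumerate}
\end{defn}

These conditions imply that $\pi^{-1}(Y')=Y'\times_BW$. If $\psi$ is an immersion
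outside $T$, then $\psi^*\Omega_B\to\Omega_Y$ is surjective with locally free
kernel; at the points of $T$ this follows from (S2). We call the kernel the
\textit{conormal bundle}. If it is trivial, the slice is \textit{framed}.

Let $\Lambda$ be a connected smooth affine variety. Then
$W\times\Lambda\to B\times\Lambda$ is a model, with closed subset
$\Sigma\times\Lambda$. For every holomorphic map $\lambda\colon Y'\to\Lambda$
the pair $(\varphi,\lambda\pi)$ is again a slice; to get (S2) one subtracts
$\lambda$ from local coordinates on $\Lambda$. We call it a \textit{lift} of
$\varphi$. The next two lemmas use lifts to prepare for the tube construction.

\begin{lemma}\label{framing}
For every model there is a smooth rational affine variety $\Lambda$, such that
every slice over a Stein open set $Y'$ has a framed lift to $W\times\Lambda$.
For $Y'=Y$ the lift can be chosen to induce a closed embedding
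$Y\to B\times\Lambda$.
\end{lemma}

\begin{proof}
We first lift to $W\times\C^M$, using a closed embedding $Y\subset\C^M$. Then
the slice has a conormal bundle $\nu$, of rank $r=\dim B+M-n$. By
Lemma~\ref{generic} with $T'=\emptyset$, it is generated by $K=r(n+1)$ sections.
As $Y'$ is Stein, we get a splitting $\cO^K=\nu\oplus\nu'$.

Let $\Pi$ be the variety of idempotent $K\times K$ matrices of rank $K-r$. It is
smooth and affine, and rational because it is an affine bundle over a
Grassmannian. Let $E$ be the tautological image bundle and $C$ the conormal
bundle of $\Pi$ in the space of all matrices, so that $\Omega_\Pi\oplus C$ is
trivial. Let $\Lambda_1$ be the total space of the dual of $E\oplus C$. Along
the zero section its cotangent bundle is $\Omega_\Pi\oplus C\oplus E$.

The projection onto $\nu'$ defines a map $\lambda\colon Y'\to\Pi\subset\Lambda_1$,
and $\lambda^*\Omega_{\Lambda_1}$ is the sum of $\nu'$ and a trivial bundle. The
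conormal bundle of the lift by $\lambda$ is an extension of
$\lambda^*\Omega_{\Lambda_1}$ by $\nu$. This extension splits, so it is trivial.
We take $\Lambda=\C^M\times\Lambda_1$.
\end{proof}

\begin{lemma}\label{function}
For every model there are an affine space $\C^k$ and an admissible function $t$
on $B\times\C^k$ with the following property. Let $h\in\cO(Y)$ vanish on $T$ and
annihilate the cokernel of a homomorphism $\omega\colon\cO^n\to\Omega_Y$. Then
every framed slice over a Stein open set has a lift to $W\times\C^k$, under
which $t$ pulls back to a positive power of $h$.
\end{lemma}

\begin{proof}
Put $d=\dim B$. Choose generators $f_1,\dots,f_s$ of the ideal of $\Sigma$ and a
presentation
\[
\cO_B^q\xrightarrow{\ R\ }\cO_B^p\longrightarrow\Omega_B\longrightarrow0\;,
\]
with $p\geq1$. As coordinates on $\C^k$ we take $a_1,\dots,a_s$ and the entries
of three matrices $A_1$, $A_2$ and $A_3$, of sizes $p\times d$, $d\times p$ and
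$q\times p$. We define
\[
t=(a_1f_1+\dots+a_sf_s)\cdot\det(A_1A_2+RA_3)\;.
\]
This function vanishes on $\Sigma\times\C^k$. Where $t\neq0$, the variety $B$ is
smooth and the $d$ columns of $A_1$ generate $\Omega_B$, so they form a basis.
Over each point of $B\setminus\Sigma$ there is a point with $t\neq0$. Therefore
$t$ is admissible.

A framed slice over $Y'$ gives an exact sequence
\[
0\longrightarrow\cO^{d-n}\longrightarrow\psi^*\Omega_B\longrightarrow\Omega_Y
\longrightarrow0\;.
\]
By Theorem~B we can lift $\omega$ to $\psi^*\Omega_B$. Together with the first
map this gives a homomorphism $\cO^d\to\psi^*\Omega_B$, whose cokernel is
annihilated by $h$. We lift it further to a holomorphic matrix
$A_1\colon\cO^d\to\cO^p$. Then $h\cO^p$ lies in the image of
$(A_1,R\circ\psi)$, so again by Theorem~B there are holomorphic matrices on $Y'$
with
\[
A_1A_2+(R\circ\psi)A_3=h\,1_p\;.
\]
By (S1) the functions $f_i\circ\psi$ have common zeros only in the finite set
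$T$, where $h$ vanishes. Hence $h^l=\sum a_i\cdot(f_i\circ\psi)$ for some $l$
and some $a_i\in\cO(Y')$. For the lift defined by these data $t$ pulls back to
$h^{l+p}$.
\end{proof}

We come to the step in which the domain of a slice grows.

\begin{prop}\label{extend}
Let $t$ be an admissible function on a model $W\to B$, with tube $W'\to B'$. Let
$Y'\subset Y$ be a Stein open set containing $T$, and $h\in\cO(Y')$ a non-zero
divisor which vanishes on $T$. Suppose that $\varphi$ is a slice of $W\to B$
over a neighbourhood of $H=\{h=0\}$ in $Y'$, with $t\circ\psi=h$. Then the tube
has a slice over the whole of $Y'$.
\end{prop}

\begin{proof}
We use the notation of Proposition~\ref{tube} and the square \eqref{square}. The
map
\[
\Theta=\beta\rho'\widetilde\Psi\colon V\to\C^N
\]
is a morphism between smooth algebraic spaces of dimension $N$, and it is
\'etale where $t\neq0$. So there is an integer $a\geq0$ such that $t^a$ is
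everywhere on $V$ divisible by the Jacobian determinant of $\Theta$. Near
$\pi^{-1}(H)$ the map $u_0=(\varphi,0)$ takes values in $V$, and
$\Theta u_0=\psi\pi$ by Proposition~\ref{tube}(2).

The components of $\psi$ define global sections of the sheaf
$\cO_{Y'}/h^{2a+2}$, which is supported on $H$. By Theorem~B there is a
holomorphic map $f\colon Y'\to\C^N$ with
\[
f\equiv\psi\bmod h^{2a+2}\ \text{ near $H$}\;,
\]
and we can take $h$ as its first component. Then $f\pi$ maps the complement of
$\pi^{-1}(H)$ to $\C^N\setminus\{t=0\}=W'_t$. We claim that it extends to a
holomorphic map $\varphi'\colon\pi^{-1}(Y')\to W'$.

Let $p\in\pi^{-1}(H)$, and choose analytic coordinates on $V$ near $u_0(p)$. Let
$J$ be the Jacobian matrix of $\Theta$, composed with $u_0$. As $t\circ u_0=h$,
there is a matrix $L$ over $\cO_{X,p}$ with $JL=h^a1_N$. Write
$f\pi=\Theta u_0+h^{2a+2}\eta$. Taylor's formula gives
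\[
\Theta(u_0+h^{a+2}\xi)=\Theta u_0+h^{a+2}J\xi+h^{2a+4}Q(\xi)\;,
\]
with $Q$ holomorphic near $\{p\}\times\C^N$ in $X\times\C^N$. Since $h(p)=0$,
the equation
\[
\xi+h^2LQ(\xi)=L\eta
\]
has a solution $\xi\in\cO_{X,p}^N$, by the implicit function theorem.
Multiplying the equation by $h^{a+2}J$, we see that $u=u_0+h^{a+2}\xi$ satisfies
$\Theta u=f\pi$. Thus $\widetilde\Psi u$ extends our map across $p$. The local
extensions agree, because $W'$ is separated and $\pi^{-1}(H)$ is nowhere dense.
This proves the claim, and shows that
\begin{equation}\label{close}
\varphi'\equiv\widetilde\Psi\circ(\varphi,0)\bmod h^2
\end{equation}
at every point of $\pi^{-1}(H)$.

It remains to check that $\varphi'$ is a slice. The induced map $\psi'$ sends
$Y'\setminus H$ to $B'_t$, which is disjoint from $\Sigma'$. On $H$ it equals
$\Psi\circ(\psi,0)$, so (S1) for $\varphi'$ follows from (S1) for $\varphi$.

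Let $o\in T$. The map $\Psi$ is locally biholomorphic at $(\psi(o),0)$. By
\eqref{square} and (S2) for $\varphi$, the map $\rho'$ is over a neighbourhood
of $\psi'(o)$ isomorphic to $\pi\times\mathrm{id}$ on
$\pi^{-1}(Y_o)\times\Delta'$, for a ball $\Delta'$. Write
$\varphi'=(\alpha,\gamma)$ with respect to this product. By \eqref{close} the
map $\alpha$ fixes each point of the compact set $\pi^{-1}(o)$, with the
identity as differential, and $\gamma$ vanishes on this set. So $\alpha$ is an
automorphism of the germ of $X$ along $\pi^{-1}(o)$. As $\pi_*\cO_X=\cO_Y$, both
$\alpha$ and $\gamma$ descend to the germ $(Y,o)$. Changing the product
structure by
\[
(p,v)\mapsto\bigl(\alpha^{-1}(p),\,v-\gamma(\alpha^{-1}(p))\bigr)
\]
we obtain (S2) for $\varphi'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first construct a proper model, with $B$ irreducible and rational, which has
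a slice over $Y$. If $T$ is empty, a point will do. Otherwise we apply
Lemma~\ref{generic} to $\Omega_Y$ and $T$, and obtain functions
$h_1,\dots,h_{n+1}$ on $Y$. They are non-zero divisors, as $Y$ is irreducible.
Put
\[
Z_j=\{h_{j+1}=\dots=h_{n+1}=0\}\;,\qquad
T=Z_0\subset Z_1\subset\dots\subset Z_{n+1}=Y\;.
\]
We construct proper models $W_j\to B_j$, each with a slice over a Stein
neighbourhood $Y_j$ of $Z_j$. For $j=0$ we take the disjoint union over $o\in T$
of the morphisms of Proposition~\ref{artin}, with the points $b_0$ as $\Sigma$.

Suppose that we have the model and slice with index $j-1$. We apply
Lemma~\ref{framing} and then Lemma~\ref{function} with the function $h_j$. This
gives a product model with an admissible function $t$, and a slice over
$Y_{j-1}$ under which $t$ pulls back to a positive power of $h_j$. Let
$W_j\to B_j$ be its tube along $t$. The closed set $\{h_j=0\}\setminus Y_{j-1}$
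does not meet $Z_j$, since $Z_j\cap\{h_j=0\}=Z_{j-1}$. So $Z_j$ has a Stein
neighbourhood $Y_j$ with
\[
Y_j\cap\{h_j=0\}\subset Y_{j-1}\;.
\]
By Proposition~\ref{extend} the tube has a slice over $Y_j$. For $j=n+1$ we have
reached $Y$, and $B_{n+1}$ is irreducible and rational.

After one more application of Lemma~\ref{framing} we have a proper model
$W\to B$, with $B$ rational, and a framed slice which embeds $Y$ as a closed
subspace of $B$. Let $\cI$ be its ideal sheaf. The sheaf $\cI/\cI^2$ is the
conormal bundle; at the points of $T$ we use (S2) again. It is thus free, of
rank $m-1$, say. Lift a basis to global sections $F_1,\dots,F_{m-1}$ of $\cI$.
They generate $\cI$ near $Y$, so the annihilator of $\cI/(F_1,\dots,F_{m-1})$ is
a coherent ideal without zeros on $Y$. By Theorem~B it has a global section $u$
with $u\equiv1$ modulo $\cI$. On $B\times\C$, with last coordinate $s$, the
functions
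\[
F_1,\ \dots,\ F_{m-1},\quad F_m=su-1
\]
generate the ideal of $Y\times\{1\}$. As $X=Y\times_BW$, their pull-backs to
$W\times\C$ generate the ideal of $X\times\{1\}$. So $W\times\C\to B\times\C$
has the required property.

The initial model depends only on the exceptional germ. The variety $\Lambda$ of
Lemma~\ref{framing}, the function $t$ of Lemma~\ref{function} and the tube each
depend only on the preceding model and on $n$ and $M$. Therefore the final model
is the same for all $X$.
\end{proof}

\begin{remark}
Every normal irreducible Stein space with finitely many singular points is the
Remmert reduction of a $1$-convex manifold. By the theorem it is therefore a
complete intersection in an affine algebraic variety. The dimension of this
variety grows quickly in our construction, and we have no bound for it in terms
of $n$ alone.
\end{remark}

\section{A specific example}

For hypersurface singularities there is a much smaller ambient space, which can
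be written down directly. Let $f\in\C[x_1,\dots,x_4]$ define an isolated
\textit{cDV}-singularity at the origin, having a small resolution with
irreducible exceptional curve. The local class group is then $\Z$, and there are
exactly two small resolutions, the given one and its flop \cite{K1}. The curve
has normal bundle of type $(-1,-1)$, $(0,-2)$ or $(1,-3)$; examples of the last
type are given in \cite{St}.

Write $f_i=\partial f/\partial x_i$. Choose $d$ such that
$\m^d\subset\m\,(f_1,\dots,f_4)^2$ in the local ring of $\C^4$ at the origin.
Let $G$ be the vector space of forms of degree $d$, and put
\[
B=\{(x,g)\in\C^4\times G\mid f(x)+g(x)=0\}\;,\qquad\Sigma=\{0\}\times G\;.
\]

\begin{prop}
The variety $B$ is factorial and has two small resolutions $W^+$ and $W^-$,
which are algebraic spaces. Let $X$ be any $1$-convex threefold whose
exceptional germ is a small resolution of the singularity $f=0$. Then there is a
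holomorphic map $Y\to B$ such that $X$ is the pull-back of $W^+$ or of $W^-$. In
particular $X$ is a closed submanifold of $\C^M\times W^+$ or of
$\C^M\times W^-$.
\end{prop}

\begin{proof}
Where $x_i\neq0$, we can solve the equation for the coefficient of $x_i^d$ in
$g$. So $B\setminus\Sigma$ is smooth, and $\cO(B)_{x_1}$ is a localised
polynomial ring. The polynomial $f+g$ and its restriction to $x_1=0$ are
irreducible, because they have degree one in the coefficients of $g$, and the
monomials by which these are multiplied have no common factor. Hence $x_1$ is
prime in $\cO(B)$, and $B$ is factorial by Nagata's criterion.

We show that $B$ is a product along $\Sigma$, following \cite{To}. Write
$g=\sum c_{ij}f_if_j$, where the $c_{ij}$ are linear in $g$, regular near $x=0$,
and vanish for $x=0$. Write also
\[
f(x+\xi)=f(x)+\sum f_i\xi_i+\sum q_{kl}(x,\xi)\xi_k\xi_l\;,
\]
and substitute $\xi_i=\sum_j\eta_{ij}f_j$. Then $f(x+\xi)=f(x)+g(x)$ holds as
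soon as
\[
\eta_{ij}+\sum_{k,l}q_{kl}\,\eta_{ki}\eta_{lj}=c_{ij}\;,\qquad1\leq i,j\leq4\;.
\]
In a Zariski neighbourhood of $\{x=\eta=0\}$ the solution space of these
equations is \'etale over $\C^4\times G$, and an isomorphism over $\Sigma$. On
it $\xi$ vanishes to second order along $x=0$, so after shrinking the map
$(x+\xi,g)$ has the same two properties. The preimage $U$ of $B$ is thus a
common \'etale neighbourhood of $\Sigma$ in $B$ and in $B_0\times G$, where
$B_0$ is a Zariski neighbourhood of the origin in $\{f=0\}$. By
Proposition~\ref{artin} the two small resolutions are algebraic over $B_0$. We
pull them back to $U$, and Lemma~\ref{descent} gives $W^\pm\to B$.

Now let $X$ be given, with $T=\{o\}$, and identify $(Y,o)$ with $(B_0,0)$.
Choose functions $x_1,\dots,x_4\in\cO(Y)$, which agree with the local
coordinates modulo $\m_o^d$. By prescribing values on discrete sets, as in
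Lemma~\ref{generic}, we can arrange that they have no other common zero. They
generate the ideal sheaf $\m_o$, and $f(x)$ is a section of $\m_o^d$. By
Theorem~B there is a holomorphic map $g\colon Y\to G$ with $f(x)+g(x)=0$. The
map $(x,g)\colon Y\to B$ meets $\Sigma$ only at $o$. There it induces a map of
germs $x+\xi\colon(Y,o)\to(B_0,0)$, which agrees with our identification modulo
$\m_o^2$ and is therefore an isomorphism. So the pull-backs of $W^+$ and $W^-$
are the two small resolutions of $Y$, and one of them is $X$.
\end{proof}

As $B$ is factorial and the resolutions are small, every algebraic line bundle
on $W^\pm$ is trivial. For large $d$ the very general fibres of $W^\pm\to G$ are
the non-embeddable manifolds of \cite[Corollary 1.13]{St}. Up to a factor
$\C^M$, the total spaces of these two families thus contain every $1$-convex
threefold with the given singularity, embeddable or not. For an ordinary double
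point we can take $d=3$, and $W^\pm$ has dimension $23$.

\begin{thebibliography}{CLO}

\bibitem[AB]{AB} L.~Alessandrini and G.~Bassanelli, \emph{On the embedding of
$1$-convex manifolds with $1$-dimensional exceptional set}, Ann. Inst. Fourier
\textbf{51} (2001), 99--108.

\bibitem[A1]{A1} M.~Artin, \emph{On the solutions of analytic equations},
Invent. Math. \textbf{5} (1968), 277--291.

\bibitem[A2]{A2} M.~Artin, \emph{Algebraic approximation of structures over
complete local rings}, Publ. Math. IH\'ES \textbf{36} (1969), 23--58.

\bibitem[A3]{A3} M.~Artin, \emph{Algebraization of formal moduli: II. Existence
of modifications}, Ann. of Math. \textbf{91} (1970), 88--135.

\bibitem[BL]{BL} G.~Bassanelli and M.~Leoni, \emph{Some examples of $1$-convex
non-embeddable threefolds}, arXiv:math/0509191.

\bibitem[Bi]{Bi} E.~Bishop, \emph{Mappings of partially analytic spaces}, Amer.
J. Math. \textbf{83} (1961), 209--242.

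\bibitem[C1]{C1} M.~Col\c toiu, \emph{On the embedding of $1$-convex manifolds
with $1$-dimensional exceptional set}, Comment. Math. Helv. \textbf{60} (1985),
458--465.

\bibitem[C2]{C2} M.~Col\c toiu, \emph{On $1$-convex manifolds with
$1$-dimensional exceptional set}, Rev. Roumaine Math. Pures Appl. \textbf{43}
(1998), 97--104.

\bibitem[CLO]{CLO} B.~Conrad, M.~Lieblich and M.~Olsson, \emph{Nagata
compactification for algebraic spaces}, J. Inst. Math. Jussieu \textbf{11}
(2012), 747--814.

\bibitem[El]{El} R.~Elkik, \emph{Solutions d'\'equations \`a coefficients dans
un anneau hens\'elien}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973),
553--603.

\bibitem[Fo]{Fo} F.~Forstneri\v c, \emph{Stein manifolds and holomorphic
mappings}, 2nd ed., Springer, 2017.

\bibitem[GR]{GR} R.~C.~Gunning and H.~Rossi, \emph{Analytic functions of several
complex variables}, Prentice-Hall, 1965.

\bibitem[K1]{K1} J.~Koll\'ar, \emph{Flops}, Nagoya Math. J. \textbf{113} (1989),
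15--36.

\bibitem[K2]{K2} J.~Koll\'ar, \emph{Lectures on resolution of singularities},
Ann. of Math. Stud. 166, Princeton Univ. Press, 2007.

\bibitem[Le]{Le} L.~Lempert, \emph{Algebraic approximations in analytic
geometry}, Invent. Math. \textbf{121} (1995), 335--353.

\bibitem[Na]{Na} R.~Narasimhan, \emph{Imbedding of holomorphically complete
complex spaces}, Amer. J. Math. \textbf{82} (1960), 917--934.

\bibitem[Sch]{Sch} M.~Schneider, \emph{Familien negativer Vektorraumb\"undel und
$1$-konvexe Abbildungen}, Abh. Math. Sem. Univ. Hamburg \textbf{47} (1978),
150--170.

\bibitem[Siu]{Siu} Y.-T.~Siu, \emph{Every Stein subvariety admits a Stein
neighborhood}, Invent. Math. \textbf{38} (1976), 89--100.

\bibitem[St]{St} J.~Stevens, \emph{Non-embeddable $1$-convex manifolds},
arXiv:1209.6371.

\bibitem[To]{To} J.-C.~Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables.
I}, Ann. Inst. Fourier \textbf{18} (1968), 177--240.

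\bibitem[Va]{Va} V.~V\^aj\^aitu, \emph{On embeddable $1$-convex spaces}, Osaka
J. Math. \textbf{38} (2001), 287--294.

\bibitem[V1]{V1} Vo Van Tan, \emph{On the embedding problem for $1$-convex
spaces}, Trans. Amer. Math. Soc. \textbf{256} (1979), 185--197.

\bibitem[V2]{V2} Vo Van Tan, \emph{On certain non-K\"ahlerian strongly
pseudoconvex manifolds}, J. Geom. Anal. \textbf{4} (1994), 233--245.

\bibitem[Wl]{Wl} J.~W\l odarczyk, \emph{Embeddings in toric varieties and
prevarieties}, J. Algebraic Geom. \textbf{2} (1993), 705--726.

\end{thebibliography}

\end{document}
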